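\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Selling Action Recommendations\\beyond Gaussian Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sale of action recommendations to $n$ privately informed players in the linear--quadratic model of Bonatti, Dahleh, and Horel, who maximize revenue over Gaussian mechanisms. We allow arbitrary mechanisms. The best Gaussian mechanism is never optimal. In the worst case it loses a factor of exactly $2\sqrt{n-1}$ under strategic complements and, for $n\geq4$, exactly $2n-3$ under strategic substitutes. As state uncertainty grows, an ironed virtual-type formula gives the optimal revenue up to a vanishing error. With at least three players, sufficiently strong substitutes, and enough state uncertainty, we construct a mechanism that attains the formula exactly. For every game, we also determine the share of surplus that can be extracted in highly profitable markets.
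\end{abstract}

\section{Introduction}

A platform that sells price or quantity recommendations to competing firms must learn each firm's private characteristics, and it must give advice that the firms are willing to follow. \citet{BDH}, henceforth BDH, formulate this problem for linear--quadratic games with Gaussian fundamentals. They characterize the implementable mechanisms under which actions and fundamentals are jointly Gaussian, and they optimize over that class.

This restriction is harmless for the welfare of firms or consumers, but not for revenue. BDH say so in a remark (their Section 5.3), leaving two questions open: what does an unrestricted seller do, and how much more does she earn? The difficulty is that, outside the Gaussian class, obedience no longer reduces to finitely many moment conditions.

\paragraph*{Summary of the Results.}
Our first contribution is an explicit upper bound on the revenue of all mechanisms, obtained by ironing virtual types around an interior worst-off type (Proposition~\ref{prop:iron}). Let $r$ be the coefficient of strategic interaction. If $n\geq3$, $r<-1/(n+1)$, and the state is sufficiently uncertain, we construct a mechanism that attains the bound and is therefore optimal (Proposition~\ref{prop:exact}). For every $n$ and $r$, the gap between the bound and the optimal revenue vanishes as state uncertainty grows (Proposition~\ref{prop:largev}).

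Our second contribution is to determine, for all games, the share of surplus that the seller can extract as the market becomes highly profitable (Proposition~\ref{prop:largemu}). This share equals one if and only if $r\leq-1/(n-1)$. With Gaussian mechanisms it is always less than one.

Our third contribution is a sharp comparison that covers all parameter values. The best Gaussian mechanism is always strictly suboptimal (Proposition~\ref{prop:strict}). The supremum of the ratio of optimal to Gaussian revenue is
\[
2\sqrt{n-1}\ \text{ under complements }(n\geq2),\qquad 2n-3\ \text{ under substitutes }(n\geq4).
\]
For substitutes with $n\in\{2,3\}$, we obtain the constant as a variational formula (Proposition~\ref{prop:ratio}). We do not identify an exactly optimal mechanism outside the region of Proposition~\ref{prop:exact}.

\paragraph*{Related Literature.}
The closest paper is BDH. The model, the incentive constraints in Lemma~\ref{lem:ic}, and the Gaussian benchmark are theirs, and we include short derivations to keep the paper self-contained. \citet{BBS} and \citet{BDHN} study the sale of information with finitely many actions.

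Second, we use the moment restrictions of \citet{BM13}. \citet{MU} show that Gaussian information structures are optimal for quadratic objectives under a Gaussian prior, and \citet{SY} certify optimality through multipliers on obedience. Our multiplier argument follows this work, and noise that cancels in the aggregate appears in both \citet{SY} and BDH. Information rents are not a quadratic objective, however, so these results do not cover our problem.

Third, ironing is due to \citet{M81}. Interior worst-off types arise in \citet{CGK}, and the saddle-point argument behind Proposition~\ref{prop:iron} follows \citet{LW}. The new step here is to make the ironed allocation obedient, which we do by Gaussian integration by parts \citep{Stein}.

Finally, our bound for profitable markets iterates conditional expectations, as in \citet{Samet} and \citet{GM}. The matching construction is an infection argument in the spirit of \citet{Rub} and \citet{KM}.

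\paragraph*{Notation.}
Throughout, $X$ is a standard normal variable with density $f$ and distribution function $F$. For functions on $\R$, we write $\langle g,h\rangle=\E[g(X)h(X)]$ and $\|g\|^2=\langle g,g\rangle$. We use the convention $1/\infty=0$.

\section{Model}

\subsection{Basic Game}

There are $n\geq2$ players. In BDH, player $i$ earns $-\frac12a_i^2+ra_i\sum_{j\neq i}a_j+(s\omega+t\theta_i)a_i$. The types $\theta_i\sim\mathcal N(\mu_\theta,\sigma_\theta^2)$ and the state $\omega\sim\mathcal N(\mu_\omega,\sigma_\omega^2)$ are independent, and $-1<r<1/(n-1)$. We assume that $r,s,t,\sigma_\theta,\sigma_\omega$ are nonzero, and we set
\[
N=n-1,\qquad D=1-rN,\qquad d=\min\{1+r,D\},\qquad \rho=|r|N .
\]
Measuring actions in units of $|t|\sigma_\theta$ and payoffs in units of $t^2\sigma_\theta^2$, the payoff becomes
\[
u_i=-\tfrac12a_i^2+a_i\Big(r\sum_{j\neq i}a_j+D\mu+w+x_i\Big),
\]
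where $x_i\sim\mathcal N(0,1)$ and $w\sim\mathcal N(0,v^2)$ are independent and
\[
v=\frac{|s|\sigma_\omega}{|t|\sigma_\theta},\qquad \mu=\frac{s\mu_\omega+t\mu_\theta}{D|t|\sigma_\theta}.
\]
We work with this form from now on. The parameter $v$ measures state uncertainty. The parameter $\mu$ is the mean equilibrium action and measures the profitability of the market.

\subsection{Information Structure and Mechanism Design}

Player $i$ observes $x_i$ and the seller observes $w$. A \emph{mechanism} consists of a recommendation rule and payments. The rule is a Markov kernel from the reports and the state to action profiles, and each player sees only their own recommendation. The payment $p_i$ is a function of player $i$'s report. We require recommendations to have finite second moments, both ex ante and given any one player's report.

A mechanism is \emph{incentive compatible} if no type gains by misreporting, by disobeying, or by doing both. As in the baseline model of BDH, every type's interim utility net of payment must be nonnegative. Let $R^\star$ be the supremum of expected revenue per player over such mechanisms. Let $R^G$ be the supremum over those for which $(a,x,w)$ is jointly Gaussian.

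We describe a rule by the corrections $b_i=a_i-\mu-x_i$ that it makes to the no-information equilibrium. A rule is \emph{symmetric} if the law of $(x,w,b)$ is invariant under relabeling the players.

\section{Benchmarks}

\paragraph*{Complete Information Benchmark.}
The Nash equilibrium under complete information is
\begin{equation}\label{eq:ci}
b_i=\kappa_0x_i+\frac{\kappa_0}{rN}\sum_{j\neq i}x_j+\frac wD,\qquad \kappa_0=\frac{r^2N}{(1+r)D}.
\end{equation}

\paragraph*{Gaussian Benchmark.}
Define the truncated ellipse $\cE=\{(\kappa,\beta):\kappa\geq0,\ S(\kappa,\beta)\geq0\}$, where
\[
S(\kappa,\beta)=\kappa-\kappa^2/\kappa_0+v^2(\beta-D\beta^2).
\]
The Gaussian rule associated with $(\kappa,\beta)\in\cE$ is
\begin{equation}\label{eq:gauss}
b_i=\kappa x_i+\frac{\kappa}{rN}\sum_{j\neq i}x_j+\beta w+\eta_i .
\end{equation}
Here $\eta$ is exchangeable centered Gaussian noise, independent of $(x,w)$, with $\var(\eta_i)=S/d$. Its coordinates are equal if $r>0$ and sum to zero if $r<0$. Under this rule, $\var(a_i)-1$ equals
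\[
V^G(\kappa,\beta)=2\kappa+\Big(1+\frac1{r^2N}\Big)\kappa^2+\beta^2v^2+\frac{S(\kappa,\beta)}d .
\]
BDH solve the following program, which we rederive in Corollary~\ref{cor:gauss}:
\begin{equation}\label{eq:RG}
2R^G=\max_{(\kappa,\beta)\in\cE}\Big\{\frac{\kappa}{1+\kappa}\mu^2+V^G(\kappa,\beta)-\kappa\Big\}.
\end{equation}
We write $\overline V=\max_{\cE}V^G$. The largest $\kappa$ in $\cE$ is attained at $\beta=1/(2D)$ and equals
\[
\kappa_G=\frac{\kappa_0}2\bigg(1+\sqrt{1+\frac{(1+r)v^2}{r^2N}}\bigg).
\]

\section{Implementability}\label{sec:impl}

This section derives the restrictions that incentives place on arbitrary rules. The proofs are in Appendix~\ref{app:impl}.

\subsection{Obedience Constraints}

A rule is \emph{obedient} if, for every player $i$ and every type $x_i$,
\begin{equation}\label{eq:ob}
\E[e_i\mid x_i,b_i]=0,\qquad\text{where } e_i=w+r\sum_{j\neq i}(x_j+b_j)-b_i .
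\end{equation}
Taking expectations gives $\E b_i=0$ for all $i$. Two statistics of a rule will determine revenue:
\[
k_i(x)=\E[b_i\mid x_i=x],\qquad V_i=\var(a_i)-1 .
\]
For symmetric rules we drop the index. We then set $\kappa=\E[Xk(X)]$, $h(x)=\E[b_2\mid x_1=x]$, and $\beta=\E[b_1w]/v^2$, and we define $\epsilon_i$ by
\[
b_i=k(x_i)+\sum_{j\neq i}h(x_j)+\beta w+\epsilon_i .
\]
Let $\delta^2=\E\epsilon_1^2$ and $\Xi=\delta^2-rN\,\E[\epsilon_1\epsilon_2]$.

\begin{lemma}\label{lem:mom}
Every symmetric obedient rule satisfies $k=rNh$ and
\begin{equation}\label{eq:Xi}
\kappa-\|k\|^2/\kappa_0+v^2(\beta-D\beta^2)=\Xi\geq d\,\delta^2 .
\end{equation}
Moreover, for every $\lambda\geq1/d$,
\begin{equation}\label{eq:V}
V=(2+\lambda)\kappa-q_\lambda\|k\|^2+v^2\big[\lambda\beta-(\lambda D-1)\beta^2\big]-(\lambda\Xi-\delta^2),
\end{equation}
where $q_\lambda=\dfrac{\lambda(1+r)D-1}{r^2N}-1>0$ and $\lambda\Xi-\delta^2\geq0$.
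\end{lemma}

Obedience also restricts the tails of $k$, which second moments do not control. Define
\begin{equation}\label{eq:kstar}
\kappa^\star=\sup\sum_{l\geq1}\rho^l\,(v\,w_l+\rho\,y_{l+1}),
\end{equation}
where the supremum is over nonnegative sequences with $y_1=0$ and $w_l^2+y_l^2+Ny_{l+1}^2\leq1$ for all $l\geq1$. If $\rho\geq1$, that is, if $r\leq-1/N$, then $\kappa^\star=\infty$. If $\rho<1$, then
\begin{equation}\label{eq:sandwich}
\frac{\rho}{1-\rho}\sqrt{v^2+\frac{\rho^2}{n}}\ \leq\ \kappa^\star\ \leq\ \bar\kappa:=\frac{\rho}{1-\rho}\sqrt{v^2+\frac{\rho^2}{n-1}} .
\end{equation}
The lower bound comes from constant $w_l$ and $y_{l+1}$, and the upper bound from the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:tail}
If $\rho<1$, every symmetric obedient rule satisfies $|\E\,k(X+s)|\leq\kappa^\star|s|$ for all $s\in\R$.
\end{proposition}

The $l$th term of \eqref{eq:kstar} is the contribution of $l$th-order beliefs. To move the rivals of a rare type, the seller must pool their recommendations with other events that are at least about as likely. The quadratic constraint describes these events.

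\subsection{Incentive Compatibility}

For a nondecreasing $k$ with $\|k\|<\infty$, let $K(x)=\int_0^xk$ and
\[
\cM(k)=\min_{y\in\R}\big\{(\mu+y)^2+2K(y)\big\}-2\,\E K(X).
\]

\begin{lemma}[BDH]\label{lem:ic}
A rule is incentive compatible for some payments if and only if it is obedient and every $k_i$ is nondecreasing. The largest payments compatible with participation are $p_i(x)=\frac12\E[a_i^2\mid x_i=x]-U_i(x)$, where
\[
2U_i(x)=(\mu+x)^2+2K_i(x)-\min_y\big\{(\mu+y)^2+2K_i(y)\big\}.
\]
They yield $2\,\E p_i=V_i+\cM(k_i)$.
\end{lemma}

We call such rules \emph{implementable}, and we always use these payments. Relabeling the players uniformly at random preserves obedience and averages the $k_i$ and the $V_i$. Since $\cM$ is a minimum of affine functions, this weakly raises revenue. It therefore suffices to bound the revenue $R=\frac12(V+\cM(k))$ of symmetric rules.

\begin{corollary}\label{cor:gauss}
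Every symmetric implementable rule has $(\kappa,\beta)\in\cE$ and $V\leq V^G(\kappa,\beta)$. The rules \eqref{eq:gauss} are implementable, and \eqref{eq:RG} holds.
\end{corollary}

\section{Optimal Mechanisms}\label{sec:opt}

We first bound revenue and construct mechanisms that meet the bound. We then turn to profitable markets and to the comparison with $R^G$. The proofs are in Appendix~\ref{app:opt}.

\subsection{Structural Properties}\label{sec:structure}

Let $\lambda=\max\{2/D,\,1/(1+r)\}$ and $q=q_\lambda$, and let
\[
\beta^\star=\frac{\lambda}{2(\lambda D-1)}=\begin{cases}1/D&\text{if }r\geq-1/(n+1),\\ 1/(2n|r|)&\text{if }r<-1/(n+1).\end{cases}
\]
In both cases $0<\beta^\star\leq1/D$. Define the virtual types
\[
\psi_-(x)=\Big(1+\frac\lambda2\Big)x+\frac{F(x)}{f(x)},\qquad \psi_+(x)=\Big(1+\frac\lambda2\Big)x-\frac{1-F(x)}{f(x)} .
\]
Their ironing at level $c\in\R$ is $\bar\psi_c=\max\{\psi_+,\min\{c,\psi_-\}\}$, with mean $z(c)=\E\bar\psi_c(X)$.

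\begin{proposition}\label{prop:iron}
The equation $\mu+z(c)+(c-z(c))/q=0$ has a unique solution $c$. Set $z=z(c)$ and
\[
k^\star=\frac{\bar\psi_c-z}{q},\qquad 2\overline R=\frac{\lambda\beta^\star v^2}{2}+(\mu+z)^2+q\|k^\star\|^2 .
\]
Then every symmetric implementable rule satisfies $R\leq\overline R-\frac q2\|k-k^\star\|^2$. In particular, $R^\star\leq\overline R$.
\end{proposition}

The function $k^\star$ does not depend on $v$. It is constant on an interval around the worst-off type $z$, so that reports within this interval have the same effect on rivals' expected actions. Because $k^\star$ is not linear, $\overline R-R^G$ exceeds a positive constant that does not depend on $v$.

\subsection{Revenue-Optimal Mechanism}

Recommending $k^\star(x_i)$ plus a sum of functions of the other reports need not be obedient, because a player's inference from a non-Gaussian sum is nonlinear. We restore obedience by letting the weight on the state and the variance of the noise depend on the reports.

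Suppose $n\geq3$ and $r<-1/(n+1)$. Define
\[
h=\frac{k^\star}{rN},\qquad \ell(x)=rx-(1+r)Dh(x),\qquad \chi(x)=\frac{h'(x)}{f(x)}\int_x^\infty\ell f ,
\]
where $h'$ is the right derivative. Given the reports, set
\begin{gather*}
\alpha_i=\beta^\star+\frac2{v^2}\Big(N\chi(x_i)-\sum_{j\neq i}\chi(x_j)\Big),\qquad
\sigma_i^2=\frac{\beta^\star v^2/2+N\chi(x_i)}{1+r}-\alpha_i^2v^2,\\
\nu_{ij}=\frac{\sigma_i^2+\sigma_j^2}{n-2}-\frac{\sum_{l}\sigma_l^2}{(n-1)(n-2)} .
\end{gather*}
Draw independent standard normals $Z_{ij}$ for $i<j$, put $Z_{ji}=-Z_{ij}$, and recommend
\begin{equation}\label{eq:opt}
b_i=k^\star(x_i)+\sum_{j\neq i}h(x_j)+\alpha_iw+\sum_{j\neq i}\sqrt{\nu_{ij}}\,Z_{ij}.
\end{equation}

\begin{proposition}\label{prop:exact}
Let $n\geq3$ and $-1<r<-1/(n+1)$. There is a threshold $v_0(n,r,\mu)$ such that, for all $v\geq v_0$, the rule \eqref{eq:opt} is well defined, implementable, and optimal among all mechanisms. Hence $R^\star=\overline R$, and every symmetric optimal rule has $k=k^\star$ almost everywhere.
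\end{proposition}

In this range the seller cares only about the aggregate action. The weights $\alpha_i$ have a constant sum and the noise cancels, so both can be spent on obedience at no cost. For the remaining values of $n$ and $r$, the cost of obedience vanishes in the limit.

\begin{proposition}\label{prop:largev}
For all $n\geq2$, $r$, and $\mu$, we have $\overline R-R^\star\to0$ as $v\to\infty$.
\end{proposition}

\subsection{Profitable Markets}

Under any implementable rule, the average gross payoff of the players is $\mu^2/2+O(1)$ as $|\mu|\to\infty$. The next result identifies the share that the seller can collect.

\begin{proposition}\label{prop:largemu}
For all parameters,
\begin{equation}\label{eq:ub}
2R^\star\leq\frac{\mu^2}{1+1/\kappa^\star}+\overline V .
\end{equation}
For fixed $n$, $r$, and $v$, this bound is asymptotically tight:
\[
\lim_{|\mu|\to\infty}\frac{R^\star}{\mu^2/2}=\frac1{1+1/\kappa^\star}.
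\]
In particular, the limit equals one if and only if $r\leq-1/(n-1)$.
\end{proposition}

By \eqref{eq:RG}, the corresponding Gaussian share is $1/(1+1/\kappa_G)$. When $\mu$ is large and positive, rents depend on how strongly rivals react to very low reports. A Gaussian rule must react at the same rate to all reports, whereas an unrestricted rule can reserve its strongest reactions for rare ones.

\subsection{Comparison with Gaussian Mechanisms}

We first confirm the remark of BDH at every parameter value.

\begin{proposition}\label{prop:strict}
For all $n\geq2$, $r$, $v$, and $\mu$, we have $R^\star>R^G$.
\end{proposition}

By Proposition~\ref{prop:largemu}, the ratio $R^\star/R^G$ converges as $|\mu|\to\infty$ to
\[
\Pi(r,v)=\frac{1+1/\kappa_G}{1+1/\kappa^\star}.
\]
The worst cases for Gaussian mechanisms arise in this limit.

\begin{proposition}\label{prop:ratio}
Fix $n\geq2$, and take suprema over all $v>0$, all $\mu\in\R$, and all admissible $r$ of the given sign.
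\begin{enumerate}
\item Under strategic complements, $\displaystyle\sup_{r>0}R^\star/R^G=2\sqrt{n-1}$.
\item Under strategic substitutes, $\displaystyle\sup_{r<0}R^\star/R^G=\sup_{r<0}\Pi(r,v)$. For $n\geq4$, this equals $2n-3$.
\end{enumerate}
\end{proposition}

The first constant is approached as $r\downarrow0$. The second is approached at $r=-1/(n-1)$ as $v\downarrow0$. BDH observe that the Gaussian restriction becomes costless as $r\to0$ or $n\to\infty$. Proposition~\ref{prop:ratio} shows that this cannot hold uniformly in the other parameters.

The condition $n\geq4$ is needed for the formula $2n-3$. For $n=2$, letting $r\uparrow0$ shows that the constant is at least $2$. For $n=3$, $r=-1/4$, and $v=1$, we have $\kappa_G=(1+\sqrt7)/18$ and $\kappa^\star\geq\sqrt{13/12}$, so $\Pi>3.02$.

\section{Conclusions}

An unrestricted seller improves on Gaussian mechanisms in two ways. She pools reports near the worst-off type, and she makes rivals react strongly to rare reports. The first device yields the optimum when the state is very uncertain. The second determines revenue in profitable markets and the worst-case loss from the Gaussian restriction.

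Two questions remain open. One is the exact optimum when $v$ is small, or when $v$ is finite and either $n=2$ or $r\geq-1/(n+1)$. The other is the evaluation of $\sup_{r<0}\Pi$ for $n\in\{2,3\}$.

\appendix

\section{Proofs for Section~\ref{sec:impl}}\label{app:impl}

\subsection{Obedience Constraints}

Suppose $b_i=k(x_i)+\sum_{j\neq i}h(x_j)+G_i$ with $k=rNh$ and arbitrary random variables $G_i$. Substituting into \eqref{eq:ob} gives
\begin{equation}\label{eq:res}
e_i=\sum_{j\neq i}\ell(x_j)+w+r\sum_{j\neq i}G_j-G_i,\qquad \ell(x)=rx-(1+r)Dh(x).
\end{equation}
In particular, $e_i$ vanishes identically under \eqref{eq:ci}.

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Conditioning \eqref{eq:ob} on $x_i$ gives $k=rNh$. By construction, $\epsilon_i$ is orthogonal to $w$ and to every square-integrable function of a single type. Applying \eqref{eq:res} with $G_i=\beta w+\epsilon_i$, we get
\[
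0=\E[b_ie_i]=N\langle h,\ell\rangle+v^2\beta(1-D\beta)-\Xi .
\]
Since $N\langle h,\ell\rangle=\kappa-\|k\|^2/\kappa_0$, this is the equality in \eqref{eq:Xi}. If $r>0$, then $\Xi\geq D\delta^2$ by Cauchy--Schwarz. If $r<0$, then
\begin{equation}\label{eq:zerosum}
\Xi-(1+r)\delta^2=\frac{|r|}n\,\E\Big[\Big(\sum_i\epsilon_i\Big)^2\Big]\geq0 .
\end{equation}
Orthogonality also gives $V=2\kappa+(1+\frac1{r^2N})\|k\|^2+\beta^2v^2+\delta^2$. Adding $\lambda$ times the equality in \eqref{eq:Xi} yields \eqref{eq:V}. Finally, $q_\lambda$ increases in $\lambda$, and $q_{1/d}$ equals $1/(rN)-1>0$ for $r>0$ and $1/|r|-1>0$ for $r<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
For $\zeta\geq0$ with mean one, let $\Ent(\zeta)=\E[\zeta\log\zeta]$. If $Z$ is a standard Gaussian vector, the entropy inequality gives $\E[\zeta\,\xi\cdot Z]\leq\Ent(\zeta)+\log\E e^{\xi\cdot Z}$ for every vector $\xi$. Choosing $\xi=\E[\zeta Z]$ yields
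\begin{equation}\label{eq:ent}
|\E[\zeta Z]|^2\leq2\Ent(\zeta).
\end{equation}
Let $\zeta_0(x_1,b_1)\geq0$ be bounded, have mean one, and depend on $x_1$ only. Define recursively
\[
\zeta_{l+1}(x_2,b_2)=\E[\zeta_l(x_1,b_1)\mid x_2,b_2].
\]
Each $\zeta_l$ has mean one and is bounded by $\sup\zeta_0$. By Jensen's inequality, $\Ent(\zeta_l)\leq\Ent(\zeta_0)$.

Let $\E_l$ denote the expectation weighted by $\zeta_l(x_1,b_1)$. Put $Y_l=\E_lx_1$, $C_l=\E_lb_1$, and $W_l=\E_lw/v$. By symmetry, $\E_lx_j=Y_{l+1}$ and $\E_lb_j=C_{l+1}$ for $j\neq1$. Obedience of player 1 and \eqref{eq:ent} then give
\[
C_l=vW_l+rN(Y_{l+1}+C_{l+1}),\qquad W_l^2+Y_l^2+NY_{l+1}^2\leq2\Ent(\zeta_0).
\]
Independence gives $W_0=Y_1=0$. Since $(C_l)$ is bounded and $\rho<1$, we may iterate to obtain
\[
\big|\E[\zeta_0\,k(x_1)]\big|=|C_0|=\Big|\sum_{l\geq1}(rN)^l(vW_l+rNY_{l+1})\Big|\leq\kappa^\star\sqrt{2\Ent(\zeta_0)} .
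\]
Take $\zeta_0$ proportional to $\min\{e^{sx_1-s^2/2},M\}$ and let $M\to\infty$. By dominated convergence, the left side tends to $|\E k(X+s)|$ and the entropy tends to $s^2/2$.
\end{proof}

\subsection{Incentive Compatibility}

\begin{proof}[Proof of Lemma~\ref{lem:ic}]
Obedience is the first-order condition of a truthful player, so it is necessary. Assume it holds. A player of type $x$ who reports $x'$ and is recommended $a_i$ optimally plays $a_i+x-x'$ and expects $\frac12(a_i+x-x')^2$. Let $U_i(x)=\frac12\E[a_i^2\mid x_i=x]-p_i(x)$. Incentive compatibility is then equivalent to
\[
U_i(x)\geq U_i(x')+(x-x')\big(\mu+x'+k_i(x')\big)+\tfrac12(x-x')^2\qquad\text{for all }x,x'.
\]
This says that $k_i$ is everywhere a subgradient of $U_i(x)-\frac12(\mu+x)^2$. Equivalently, $k_i$ is nondecreasing and that function equals $K_i$ plus a constant. The stated $U_i$ is the smallest nonnegative solution. The revenue formula follows from $\E a_i^2=\mu^2+1+V_i$.
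\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Monotonicity gives $\kappa\geq0$, and $\|k\|\geq\kappa$ by Cauchy--Schwarz. Thus \eqref{eq:Xi} gives $S(\kappa,\beta)\geq0$, and \eqref{eq:V} with $\lambda=1/d$ gives $V\leq V^G(\kappa,\beta)$.

Under \eqref{eq:gauss} we have $\Xi=S$, so $e_i$ is uncorrelated with $(x_i,b_i)$ and hence independent of it. The rule is therefore obedient, with $k(x)=\kappa x$. For this $k$, direct computation gives $\cM(k)=\frac\kappa{1+\kappa}\mu^2-\kappa$. Randomly relabeling any Gaussian rule produces a symmetric rule with linear $k$, so \eqref{eq:RG} follows.
\end{proof}

\section{Proofs for Section~\ref{sec:opt}}\label{app:opt}

\subsection{Structural Properties}

Let $\phi_y(x)=(\mathbf 1\{x>y\}-F(x))/f(x)$. By Fubini's theorem, $\E K(X)-K(y)=\langle k,\phi_y\rangle$, and in particular $\E\phi_y(X)=-y$. With $\lambda$ and $q$ as in Section~\ref{sec:structure}, define
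\[
J(k)=(2+\lambda)\E[Xk(X)]-q\|k\|^2+\cM(k)=\min_y\big\{(\mu+y)^2+2\langle k,\psi^y\rangle-q\|k\|^2\big\}.
\]
Here $\psi^y(x)=(1+\lambda/2)x-\phi_y(x)$. This function equals $\psi_-$ below $y$ and $\psi_+$ above $y$, and its mean is $y$.

\begin{proof}[Proof of Proposition~\ref{prop:iron}]
The functions $\psi_->\psi_+$ are increasing bijections of $\R$. Thus $\bar\psi_c$ equals $c$ on the interval $[\underline x,\bar x]$ defined by $\psi_-(\underline x)=c=\psi_+(\bar x)$, and it equals $\psi_-$ to the left and $\psi_+$ to the right. From $\psi^{\underline x}\leq\bar\psi_c\leq\psi^{\bar x}$ we get $z(c)\in[\underline x,\bar x]$. Also $z'(c)=F(\bar x)-F(\underline x)\in(0,1)$. Hence $z(c)+(c-z(c))/q$ has derivative at least $\min\{1,1/q\}$, and the equation for $c$ has a unique solution.

The function $\psi^z-\bar\psi_c$ has mean zero. It is nonnegative below $z$, nonpositive above $z$, and zero outside $[\underline x,\bar x]$. Therefore $\langle k,\psi^z-\bar\psi_c\rangle\leq0$ for every nondecreasing $k$, with equality for $k^\star$. For nondecreasing $k$ with mean zero, this gives
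\[
J(k)\leq(\mu+z)^2+2q\langle k,k^\star\rangle-q\|k\|^2=(\mu+z)^2+q\|k^\star\|^2-q\|k-k^\star\|^2 .
\]
Equality holds at $k^\star$, because $\mu+z+k^\star(z)=0$ shows that $y=z$ attains the minimum defining $J(k^\star)$. Completing the square in $\beta$ in \eqref{eq:V}, we obtain
\begin{equation}\label{eq:gap}
2(\overline R-R)=\big[J(k^\star)-J(k)\big]+(\lambda D-1)v^2(\beta-\beta^\star)^2+(\lambda\Xi-\delta^2).
\end{equation}
The first term is at least $q\|k-k^\star\|^2$, and the other two are nonnegative.
\end{proof}

\subsection{Revenue-Optimal Mechanism}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
\emph{The rule is well defined.} We have $(F/f)'=1+xF/f$, which lies in $(0,1]$ for $x\leq0$, and the symmetric bound holds for $(1-F)/f$. Hence $k^\star$, $h$, and $\ell$ are Lipschitz. Since $\ell$ has mean zero, $\int_x^\infty\ell f=-\int_{-\infty}^x\ell f$. Using the first expression for $x\geq0$ and the second for $x<0$ shows that $\chi$ is bounded. It does not depend on $v$.

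As $v\to\infty$, uniformly in the reports,
\[
\sigma_i^2=\gamma v^2+O(1),\qquad \nu_{ij}=\frac{\gamma v^2}{n-1}+O(1),\qquad \gamma=\beta^\star\Big(\frac1{2(1+r)}-\frac1{2n|r|}\Big).
\]
The constant $\gamma$ is positive because $r<-1/(n+1)$. So all $\nu_{ij}$ are positive once $v$ exceeds some $v_0$.

\emph{Obedience.} Let $G_i=\alpha_iw+\sum_{j\neq i}\sqrt{\nu_{ij}}Z_{ij}$. Then $\sum_iG_i=n\beta^\star w=w/(2|r|)$, and \eqref{eq:res} becomes
\[
e_i=\sum_{j\neq i}\ell(x_j)+\frac w2-(1+r)G_i .
\]
Given $x$, the pair $(w,G_i)$ is centered Gaussian. Since $\sum_{j\neq i}\nu_{ij}=\sigma_i^2$, we have
\[
\var(G_i\mid x)=\frac{\beta^\star v^2/2+N\chi(x_i)}{1+r},\qquad
\E\Big[\Big(\frac w2-(1+r)G_i\Big)G_i\,\Big|\,x\Big]=-\sum_{j\neq i}\chi(x_j).
\]
Fix $x_i$, and let $g$ be bounded with a bounded continuous derivative. Gaussian integration by parts, conditional on $x$, gives
\[
\E\Big[\Big(\frac w2-(1+r)G_i\Big)g(b_i)\,\Big|\,x_i\Big]=-\sum_{j\neq i}\E[\chi(x_j)g'(b_i)\mid x_i].
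\]
The conditional variance of $G_i$ depends only on $x_i$. Thus, given $x_i$, the variable $G_i$ is independent of $x_{-i}$. We may therefore integrate by parts in $x_j$ with $G_i$ and the other types held fixed, which gives
\[
\E[\ell(x_j)g(b_i)\mid x_i]=\E[\chi(x_j)g'(b_i)\mid x_i].
\]
Summing, $\E[e_ig(b_i)\mid x_i]=0$ for all such $g$, which is \eqref{eq:ob}.

\emph{Optimality.} The rule is symmetric and has $k=k^\star$, so it is implementable. The identity $\sum_iG_i=n\beta^\star w$ gives $\beta=\beta^\star$ and $\sum_i\epsilon_i=0$. As $\lambda=1/(1+r)$, equation \eqref{eq:zerosum} gives $\lambda\Xi=\delta^2$. All three terms in \eqref{eq:gap} vanish. The claim about other optimal rules follows from Proposition~\ref{prop:iron}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:largev}]
The functional $J$ is $L^2$-continuous on nondecreasing functions. Indeed, the minimizer in $\cM(k)$ satisfies $|y|\leq|\mu|+|k(0)|\leq|\mu|+\sqrt2\|k\|$, and $\|\phi_y\|$ is locally bounded in $y$. Fix $\varepsilon>0$. Averaging a small strictly increasing perturbation of $k^\star$ over a fine finite partition of $\R$ into intervals, we obtain a mean-zero step function $k^0$ with strictly increasing values and $J(k^0)>J(k^\star)-\varepsilon$.

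Let $G_i=\beta^\star w+\eta_i$ be the Gaussian rule \eqref{eq:gauss} at $(0,\beta^\star)\in\cE$. Put $h=k^0/(rN)$, $H_i=\sum_{j\neq i}h(x_j)$, and $b_i^0=k^0(x_i)+H_i+G_i$. Let $\cF_i$ be generated by $H_i+G_i$ and the interval containing $x_i$. The term $w+r\sum_{j\neq i}G_j-G_i$ in \eqref{eq:res} is centered and independent of $(x,G_i)$. So the residual $e_i^0$ of $b^0$ satisfies
\[
\E[e_i^0\mid\cF_i]=\E[\Lambda_i\mid H_i+G_i],\qquad \Lambda_i=\sum_{j\neq i}\ell(x_j).
\]
This tends to zero in $L^2$ as $v\to\infty$. To see this, let $\varsigma^2=\var G_i$, which tends to infinity. Given $(H_i+G_i)/\varsigma=y$, the likelihood of the types is proportional to $\exp(yH_i/\varsigma-H_i^2/2\varsigma^2)$. As $H_i$ is bounded, this tends uniformly to one for bounded $y$. The conditional expectation therefore tends to $\E\Lambda_i=0$ in probability, and its square is uniformly integrable.

Following \citet{Radner}, consider the operator $(Ab)_i=b_i-r\sum_{j\neq i}\E[b_j\mid\cF_i]$ on $\prod_iL^2(\cF_i)$. It is bounded and self-adjoint, and $\sum_i\E[b_i(Ab)_i]\geq d\sum_i\E b_i^2$. Hence there is a unique $b$ with $(Ab)_i=\E[w+r\sum_{j\neq i}x_j\mid\cF_i]$ for all $i$, and it is symmetric. Since $(A(b-b^0))_i=\E[e_i^0\mid\cF_i]$, we have $b-b^0\to0$ in $L^2$.

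The rule $b$ depends on $x_i$ only through its interval, so $\E[e_i\mid\cF_i]=0$ implies \eqref{eq:ob}. Its function $k$ is a step function on the same partition and converges to $k^0$. It is thus nondecreasing for large $v$.

Finally, $v|\beta-\beta^\star|$ and the $L^2$ norm of $\epsilon_i-\eta_i$ are both at most the $L^2$ norm of $b_i-b_i^0$. If $r\geq-1/(n+1)$, then $\eta=0$. Otherwise $\sum_i\eta_i=0$ and \eqref{eq:zerosum} applies. In both cases the last two terms of \eqref{eq:gap} tend to zero, so $\limsup_{v\to\infty}2(\overline R-R^\star)\leq\varepsilon$.
\end{proof}

\subsection{Profitable Markets}

\begin{proof}[Proof of Proposition~\ref{prop:largemu}]
\emph{Upper bound.} Since $K$ is convex, $K(y)\leq\E K(X+y)$. Taking $y=0$ gives $\cM(k)\leq\mu^2$. If $\rho<1$, Proposition~\ref{prop:tail} gives
\[
K(y)-\E K(X)\leq\int_0^y\E k(X+s)\,ds\leq\frac{\kappa^\star y^2}2 ,
\]
so $\cM(k)\leq\min_y\{(\mu+y)^2+\kappa^\star y^2\}=\mu^2/(1+1/\kappa^\star)$. Together with $V\leq\overline V$, this proves \eqref{eq:ub}.

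\emph{Lower bound.} By symmetry we may take $\mu>0$. If $\kappa^\star\leq\kappa_0$, the rule \eqref{eq:ci} suffices. Otherwise fix $\kappa\in(\kappa_0,\kappa^\star)$. Truncating and perturbing a sequence in \eqref{eq:kstar}, we find $L$, $w_l>0$, and $y_l\geq0$ with $y_1=y_{L+1}=0$ such that
\[
w_l^2+y_l^2+Ny_{l+1}^2<1\quad(1\leq l\leq L),\qquad \sum_{l=1}^L\rho^l(vw_l+\rho y_{l+1})>\kappa .
\]
For an integer $t$, let $w_l^t=\lfloor tw_l\rfloor$ and $y_l^t=\lfloor ty_l\rfloor$, and define
\[
B_{L+1}^t=0,\qquad B_l^t=vw_l^t+\rho(y_{l+1}^t+B_{l+1}^t).
\]
There is $\underline t\geq2$ such that, for all $t\geq\underline t$, every $w_l^t$ is at least one and $\rho B_1^t>\kappa t$. Fix an integer $T>\underline t$ and put $\Delta=\mu/T$. All asymptotics below are as $\Delta\to\infty$ with the other quantities fixed.

\emph{Step 1: a finite game.} Partition $\R$ into the cells $I_0=(-\Delta,\Delta)$, $I_t=[t\Delta,(t+1)\Delta)$ for $0<t<T$, $I_T=[T\Delta,\infty)$, and $I_{-t}=-I_t$. A \emph{configuration} $\sigma=(t_0,t_1,\dots,t_n)$ lists the cells of $(w/v,x_1,\dots,x_n)$. Its probability is
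\begin{equation}\label{eq:ld}
P(\sigma)=\exp\big(-\Delta^2|\sigma|^2/2+O(\log\Delta)\big),
\end{equation}
where $|\sigma|$ is the Euclidean norm. The mean of $X$ on $I_t$ is $t\Delta+o(1)$, and it is zero on $I_0$. Our rule will depend on $(x,w)$ only through $\sigma$, so we may replace $x_j$ and $w$ in $e_i$ by their cell means.

A \emph{plan} is a finitely supported nonnegative measure on pairs $(\sigma,b)$. Its \emph{defect} at $(i,y,c)$ is the integral of $e_i$ over $\{t_i=y,\ b_i=c\Delta\}$. Defects are additive across plans. A plan whose marginal is $P$ and whose defects all vanish is an obedient rule.

\emph{Step 2: cancelling defects.} Fix $t\in\{\underline t,\dots,T\}$. Let $P_t$ be the probability of a configuration with one coordinate equal to $-t$ and the rest zero. Call $(y,c)$ \emph{correctable} if, for every player $i$ and every real $\eta=O(\Delta P_t)$, there is a plan such that:
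\begin{itemize}
\item its defect is $\eta$ at $(i,y,c)$ and zero elsewhere;
\item its mass is $O(P_t)$, and it is supported on pairs with $|\sigma|<t$, $t_0\neq0$, and $b=O(\Delta)$.
\end{itemize}

The pair $(0,0)$ is correctable. Take $t_0=\pm1$ and all other coordinates zero. Set $b_i=0$ and $b_j=w/(1-r(N-1))$ for $j\neq i$. Then $e_j=0$, while $e_i=(1+r)w/(1-r(N-1))$ has order $\Delta$ and the sign of $t_0$. Choosing the sign and a mass of order at most $P_t$ produces the defect $\eta$.

We show by downward induction on $l\leq L$ that $(y,c)$ is correctable whenever $|y|=y_l^t$ and $|c|<B_l^t$. Choose $c'\geq0$ such that
\[
Q:=vw_l^t+\rho(y_{l+1}^t+c')>|c|,
\]
with $c'=0$ if $l=L$ and $c'<B_{l+1}^t$ otherwise. Let $\iota$ be the sign of $r$, and consider the two atoms
\[
t_0=\pm w_l^t,\quad t_i=y,\quad b_i=c\Delta,\quad t_j=\pm\iota y_{l+1}^t,\quad b_j=\pm\iota c'\Delta\quad(j\neq i).
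\]
Both have $|\sigma|<t$ and $t_0\neq0$. Their residuals are $e_i=(\pm Q-c)\Delta+o(1)$, of order $\Delta$ and of opposite signs. A mass $O(P_t)$ on one of them therefore creates the defect $\eta$ for player $i$. It also creates defects $O(\Delta P_t)$ for the other players at $(\pm\iota y_{l+1}^t,\pm\iota c')$. That pair is correctable, so adding $N$ further plans cancels these defects.

\emph{Step 3: the rule.} For each $i$ and each $t\in\{\underline t,\dots,T\}$, take the configuration with $t_i=-t$ and all other coordinates zero. On all of its mass, set
\[
b_i=-\kappa t\Delta,\qquad b_j=-\iota\kappa t\Delta/\rho\quad(j\neq i).
\]
Then $e_i=0$. Each other player has a defect $O(\Delta P_t)$ at a pair $(0,c)$ with $|c|=\kappa t/\rho<B_1^t$. We cancel it using Step 2.

The correcting plans have $t_0\neq0$, so they avoid the configurations just used. By \eqref{eq:ld}, they take a vanishing fraction of the mass of every other configuration. On all remaining mass, we recommend \eqref{eq:ci} evaluated at the cell means, which creates no defect. The resulting rule is obedient.

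Given $t_i$, all other coordinates are zero with probability $1-o(1)$, and $b=O(\Delta)$ always. On the cell $I_t$ we therefore have
\[
k_i=\begin{cases}\kappa t\Delta+o(\Delta)&\text{if }t\leq-\underline t,\\ \kappa_0t\Delta+o(\Delta)&\text{if }t>-\underline t.\end{cases}
\]
Since $\kappa>\kappa_0>0$, the function $k_i$ is nondecreasing for large $\Delta$, and the rule is implementable.

\emph{Step 4: revenue.} We have $V_i=2\E[Xk_i(X)]+\E b_i^2\geq0$ and $\E K_i(X)=O(\Delta)$. The function $\mu+y+k_i(y)$ is negative at $-\mu$ and positive at $0$, so the minimum in $\cM(k_i)$ is attained on $[-\mu,0]$. On this interval $k_i(x)\leq\kappa x+\kappa(\underline t+2)\Delta$, and hence $2K_i(y)\geq\kappa y^2-2\kappa(\underline t+2)\Delta\mu$. Thus
\[
\liminf_{\mu\to\infty}\frac{2R^\star}{\mu^2}\geq\frac\kappa{1+\kappa}-\frac{2\kappa(\underline t+2)}T .
\]
Let $T\to\infty$ and then $\kappa\uparrow\kappa^\star$.
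\end{proof}

\subsection{Comparison of Mechanisms}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Let $(\kappa,\beta)$ solve \eqref{eq:RG}. Both the objective and $S$ have positive $\kappa$-derivatives at $\kappa=0$, so $\kappa>0$. Fix another point $(\kappa',\beta')\in\cE$ and a number $\tau\in(0,1)$. Let $P$ and $P'$ be the laws of $(x,w,b)$ under the two Gaussian rules, and let $P_\tau$ and $P'_\tau$ be their images under multiplication by $\tau$.

The measure $P_\tau$ has a bounded density with respect to $P$. So $P+\varepsilon(P'_\tau-P_\tau)$ is a probability measure for small $\varepsilon>0$, and its marginal on $(x,w)$ is the prior. It is obedient, because \eqref{eq:ob} is linear in the measure and invariant under scaling. Let
\[
g(x)=\frac1\tau\exp\Big(-\frac{(1-\tau^2)x^2}{2\tau^2}\Big)
\]
be the density of $\tau X$ relative to $X$. The new rule has $k(x)=\kappa x+\varepsilon(\kappa'-\kappa)xg(x)$, which is increasing for small $\varepsilon$.

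An antiderivative of $xg(x)$ is $-\tau^2g(x)/(1-\tau^2)$, and $\E g(X)=1$. By the envelope theorem, the derivative of $2R$ at $\varepsilon=0$ is
\[
\tau^2\big[V^G(\kappa',\beta')-V^G(\kappa,\beta)-2\theta_\tau(\kappa'-\kappa)\big],\qquad \theta_\tau=\frac{g\big(\mu/(1+\kappa)\big)-1}{1-\tau^2}.
\]
The coefficient $\theta_\tau$ is not constant in $\tau$. If $\mu=0$, it diverges as $\tau\downarrow0$. If $\mu\neq0$, it equals $-1-\tau^2+o(\tau^2)$.

Suppose $R^\star=R^G$. Then $(\kappa,\beta)$ maximizes $V^G(\kappa',\beta')-2\theta\kappa'$ over $\cE$ for two different values of $\theta$. Since $\kappa>0$ and Slater's condition holds, for each of them there is a multiplier $\nu$ with $\nabla V^G+\nu\nabla S=(2\theta,0)$. Subtracting the two equations gives $\partial_\beta S=0$, so $\beta=1/(2D)$. The second coordinate of either equation then reads $2\beta v^2=0$, a contradiction.
\end{proof}

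\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
\emph{Lower bounds.} Each supremum is at least the corresponding supremum of $\Pi$. As $r\to0$ from either side with $v$ fixed, $\kappa^\star\sim\rho v$ by \eqref{eq:sandwich} and $\kappa_G\sim\rho v/(2\sqrt N)$. Hence $\Pi\to2\sqrt N\geq2$. For $\rho\geq1$,
\begin{equation}\label{eq:strong}
\Pi(r,v)\leq\lim_{v'\downarrow0}\Pi(r,v')=1+\frac1{\kappa_0}=\frac{N+(N-1)\rho}{\rho^2}\leq2N-1,
\end{equation}
and the last inequality is an equality at $\rho=1$.

\emph{Upper bounds.} Suppose $(\kappa,\beta)\in\cE$ has $\kappa>0$ and $\Phi:=V^G(\kappa,\beta)-\kappa\geq\overline V/2$. Then \eqref{eq:RG} and \eqref{eq:ub} give
\begin{equation}\label{eq:two}
\frac{R^\star}{R^G}\leq\max\Big\{2,\ \frac{1+1/\kappa}{1+1/\kappa^\star}\Big\}.
\end{equation}
We exhibit such a point in three cases. Let $m=\sqrt{1+v^2/(r^2N)}$, so that $\bar\kappa=\rho^2m/(\sqrt N(1-\rho))$ when $\rho<1$.

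\emph{Case 1: $r>0$.} Let $\tau=\sqrt{r/(1+r)}$, $\kappa=\kappa_0(1+m)/2$, and $\beta=(1+\tau)/(2D)$. Then $S(\kappa,\beta)=0$, $\kappa\geq\kappa_0$, and $\kappa^2\geq\kappa_0^2+\kappa_0^2v^2/(4r^2N)$. Using $1+r^2N=1+r-rD$, we get
\[
\Phi\geq\frac{\kappa_0}D\Big(1+\frac D{1+r}\Big)+\frac{v^2}{4D^2}\big[(1-\tau^2)^2+(1+\tau)^2\big].
\]
The last bracket is at least $2$. On the other hand, \eqref{eq:V} with $\lambda=2/D$, maximized freely over its arguments, gives
\[
\overline V\leq\frac{\kappa_0}D\cdot\frac{(1+D)^2}{1+rD/(1+r)}+\frac{v^2}{D^2}.
\]
Since $D<1$, we have $(1+D)^2\leq2(1+D)\leq2\big(1+\frac D{1+r}\big)\big(1+\frac{rD}{1+r}\big)$. Hence $\overline V\leq2\Phi$. Next, using $rm-1\leq r^2m^2/4$,
\[
\frac{\bar\kappa}\kappa-2\sqrt N=2\sqrt N\,\frac{rm-1}{1+m}\leq\frac{\sqrt N\,r^2m}2\leq\bar\kappa .
\]
Therefore
\[
\frac{1+1/\kappa}{1+1/\kappa^\star}\leq\frac{\bar\kappa+\bar\kappa/\kappa}{1+\bar\kappa}\leq\frac{2\bar\kappa+2\sqrt N}{1+\bar\kappa}\leq2\sqrt N,
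\]
which proves part 1.

\emph{Case 2: $-1/N<r<0$.} Take $(\kappa,\beta)=(\kappa_G,1/(2D))$. Let $\lambda=2/((1+r)D)$, which is at least $1/d$ because $D<2$. From $S=0$ and from \eqref{eq:V}, respectively,
\[
2\Phi\geq(2+\lambda)\kappa_G+\frac{(2+r)v^2}{2(1+r)D^2},\qquad
\overline V\leq(2+\lambda)\kappa_G+\frac{v^2}{(1+r)(1-r)D^2}.
\]
As $(2+r)(1-r)\geq2$, we have $\overline V\leq2\Phi$. The bound \eqref{eq:two} is then $\max\{2,\Pi(r,v)\}$.

\emph{Case 3: $r\leq-1/N$.} Let $(\kappa,\beta)$ maximize $V^G$ on $\cE$. Since $V^G\geq2\kappa$, we have $\Phi\geq\overline V/2$. With $\lambda=1/(1+r)$,
\[
V^G(\kappa,\beta)=(2+\lambda)\kappa-q_\lambda\kappa^2+v^2\big[\lambda\beta-(\lambda D-1)\beta^2\big].
\]
Because $q_\lambda\kappa_0=\rho/(1+\rho)<1$, this is strictly increasing in $\kappa$ on $[0,\kappa_0]$. It is maximized in $\beta$ at $\beta^\star$, and $(\kappa_0,\beta^\star)\in\cE$. So $\kappa\geq\kappa_0$, and the bound \eqref{eq:two} is at most $\max\{2,1+1/\kappa_0\}$.

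Cases 2 and 3, together with \eqref{eq:strong} and $\sup_{r<0}\Pi\geq2$, prove the first claim of part 2.

\emph{The constant for $N\geq3$.} By \eqref{eq:strong}, it remains to prove that $1+1/\kappa_G\leq(2N-1)(1+1/\bar\kappa)$ for $r<0$ and $\rho<1$. Define $\varepsilon\in(0,1)$ by $\kappa_0/\kappa_G=1-\varepsilon$. Using
\[
\rho^2/\kappa_0=(N-\rho)(1+\rho)=(2N-2)\rho^2+(1-\rho)\big(N+(2N-1)\rho\big),
\]
the desired inequality becomes
\begin{equation}\label{eq:last}
\frac N{2N-1}+\rho-\frac{2N-2}{2N-1}\cdot\frac{\varepsilon}{1-\varepsilon}\cdot\frac{\rho^2}{1-\rho}\leq\frac{\sqrt N}{(1-\varepsilon)m}.
\end{equation}
For $A>0$, the inequality $(4A\rho-(1-\rho))(1-\rho)\leq4A^2\rho^2$ implies $\rho-A\rho^2/(1-\rho)\leq1/(1+4A)$. Take $A=4\varepsilon/(5(1-\varepsilon))$. Since $N\geq3$, the left side of \eqref{eq:last} is at most
\[
\frac35+\frac{1-\varepsilon}{1+2\varepsilon}=\frac{1.6+0.2\varepsilon}{1+2\varepsilon}.
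\]
The formula for $\kappa_G$ and the bound $1+r\geq2/3$ give
\[
(1-\varepsilon)^2m^2=(1-\varepsilon)^2+\frac{4\varepsilon}{1+r}\leq1+4\varepsilon+\varepsilon^2 .
\]
So the right side of \eqref{eq:last} is at least $\sqrt{3/(1+4\varepsilon+\varepsilon^2)}$. Finally,
\[
(1.6+0.2\varepsilon)^2(1+4\varepsilon+\varepsilon^2)\leq2.56+10.88\varepsilon+6\varepsilon^2\leq3(1+2\varepsilon)^2 ,
\]
which proves \eqref{eq:last}. The supremum is therefore $2N-1=2n-3$.
\end{proof}

\end{document}
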